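\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{definition}{Definition}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\nr}[1]{\lVert #1\rVert}
\def\uu{\mathcal U}
\def\bb{\mathcal B}
\def\eps{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title{Numbers with exactly $k$ expansions in all bases close to two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11A63, Secondary: 28A80, 37B10}
\keywords{Beta-expansion, univoque set, number of expansions, multinacci number, Hausdorff dimension.}

\begin{abstract}
For $1<q<2$ let $\uu_q^{(k)}$ be the set of real numbers having exactly $k$ representations $x=\sum_{i=1}^{\infty}c_iq^{-i}$ with digits $c_i\in\set{0,1}$. We prove that $\uu_q^{(k)}$ is nonempty, and has Hausdorff dimension at least $1-Ck(2-q)$, for every base $q$ in an explicit left neighborhood of $2$.

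If $q$ is not an algebraic integer, then we obtain the same conclusion as soon as $2-q<c/(k\log k)$. Here $c$ and $C$ are positive absolute constants.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Fix a base $1<q<2$. An \emph{expansion} of a real number $x$ is a sequence $(c_i)$ of zeros and ones such that
\begin{equation*}
x=\frac{c_1}{q}+\frac{c_2}{q^2}+\cdots .
\end{equation*}
The numbers having an expansion form the interval $J:=[0,1/(q-1)]$. Writing $N(x)$ for the number of expansions of $x$, we put
\begin{equation*}
\uu_q^{(k)}:=\set{x\in J: N(x)=k}\quad\text{and}\quad \bb_k:=\set{q\in(1,2):\uu_q^{(k)}\ne\varnothing}
\end{equation*}
for $k=1,2,\ldots$. The sets $\uu_q:=\uu_q^{(1)}$ are sections of the two-dimensional univoque set of de Vries and Komornik \cite{DVK}. They have a lexicographic description, and their Hausdorff dimension tends to one as $q\uparrow2$; see \cite[Propositions 3.1 and 4.1]{DVK}. The sets $\uu_q^{(k)}$ with $k\ge2$ depend on $q$ in a much less regular way, because two different expansions of a number may meet again. Our aim is to show that they are nevertheless large in \emph{every} base close to two.

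\begin{theorem}\label{t11}
There is an absolute constant $C$ such that the following holds whenever $k\ge2$ and $2-2^{-C^k}<q<2$.
\begin{itemize}
\item[\rm (i)] The base $q$ belongs to $\bb_k$.
\item[\rm (ii)] We have $\dim_H\uu_q^{(k)}\ge1-Ck(2-q)$.
\end{itemize}
In particular, $\lim_{q\uparrow2}\dim_H\uu_q^{(k)}=1$ for each $k$.
\end{theorem}

Numbers with finitely many expansions are exceptional. Below the golden ratio every interior point of $J$ has a continuum of expansions \cite{EJK}, and the same is true for almost every point in each base \cite{Si1}. Erd\H os and Jo\'o \cite{EJ} constructed for each $k$ uncountably many bases in which $N(1)=k$. The sets $\bb_k$ were introduced by Sidorov \cite{Si2}, who found the least element of $\bb_2$ and proved that $\bb_2$ contains all bases between the tribonacci number and $2$. We refer to \cite{KK} for the structure of $\bb_2$, and to \cite{BS} for the least element of $\bb_k$ when $k\ge3$.

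It is also asserted in \cite{Si2} that $\bb_k\supset(2-\gamma_k,2)$ for some $\gamma_k>0$. To our knowledge the argument given there is incomplete for $k\ge3$ (compare \cite{BB}), and we make no use of it. The closest earlier work is that of Baker and Bender \cite{BB}. Using the thickness of Cantor sets, they found the first explicit intervals in $\bb_k$ for $k\ge3$, and showed that $\uu_q^{(k)}$ has positive dimension there. They obtain a sequence of short intervals, located at the \emph{multinacci numbers}, i.e., at the solutions of the equations $1=q^{-1}+\cdots+q^{-m}$, $m\ge2$.

Apart from countably many bases, the interval of Theorem~\ref{t11} can be made very much longer:

\begin{theorem}\label{t12}
There is an absolute constant $c>0$ such that the conclusions {\rm (i)} and {\rm (ii)} of Theorem~\ref{t11} hold whenever $k\ge2$,
\begin{equation*}
2-\frac{c}{k\log k}<q<2,
\end{equation*}
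and $q$ is not an algebraic integer.
\end{theorem}

This applies to all rational and all transcendental bases in the stated range. Heuristically, the range cannot be improved by more than the logarithmic factor: a number with $k$ expansions gives rise to a common point of $k$ translates of $\uu_q$, and each of them should cost a codimension of order $2-q$. We have not been able to decide whether algebraic integers may be included in Theorem~\ref{t12}.

Both theorems rest on an alternative. Consider the two expansions that leave a branching point. We call $q$ \emph{fusing} if their tails can be brought arbitrarily close to each other without any further branching; the precise definition is given in Section~\ref{s3}. In a fusing base all the expansions produced so far can be handled as a single one, and the next is added at no cost. All bases near $2$ that are not algebraic integers turn out to be fusing. In a base that is not fusing we do the opposite, and show that one expansion can be kept away from all the others while it branches.

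Section~\ref{s2} contains some facts on forced digits, and a result on intersections of translates of $\uu_q$. Theorem~\ref{t12} is proved in Section~\ref{s3}, and Theorem~\ref{t11} in Section~\ref{s4}. The proofs are self-contained.

\section{Forced digits and unique expansions}\label{s2}

We use the following notation throughout:
\begin{equation*}
\eps:=2-q,\qquad D:=\frac1{q-1},\qquad \eta:=D-1=\eps D,\qquad S:=\Bigl[\frac1q,\frac Dq\Bigr].
\end{equation*}
The integer $n$ and the number $\alpha$ are defined by
\begin{equation*}
\alpha:=2^n\eta\in[1/3,2/3).
\end{equation*}
We always assume that $n$ exceeds a large absolute constant. In particular $q>1.999$, $2^{-n}\le4\eps$, and $0.99\cdot2^j\le q^j\le2^j$ for $0\le j\le3n$.

For a word $w=w_1\ldots w_m$ of zeros and ones, of length $|w|=m$, we set
\begin{equation*}
\pi_w(y):=\frac{w_1}{q}+\cdots+\frac{w_m}{q^m}+\frac{y}{q^m}.
\end{equation*}
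The intervals $\pi_w(J)$, $|w|=m$, cover $J=[0,D]$. If two words of length $m$ first differ in the $j$th letter, then
\begin{equation}\label{21}
|\pi_w(0)-\pi_{w'}(0)|\ge q^{-j}-\sum_{i=j+1}^mq^{-i}=Dq^{-m}-\eta q^{-j}.
\end{equation}
A \emph{run} is a maximal block of equal letters. Exchanging zeros and ones shows that $N(D-x)=N(x)$. The points of $S$ are the only ones that admit both first digits. Hence
\begin{equation}\label{22}
N\Bigl(\frac{1+x}q\Bigr)=N(x)+N(x+1)\quad\text{if}\quad 0\le x\le\eta,
\end{equation}
and a point of $J$ belongs to $\uu_q$ if and only if it lies in none of the intervals $\pi_w(S)$.

We say that $w$ is \emph{forced at} $y\in J$ if all expansions of $\pi_w(y)$ begin with $w$. In that case $N(\pi_w(y))=N(y)$. The letter $1$ is forced at $y$ if and only if $y>\eta$, and the letter $0$ if and only if $y<1$. A word is called \emph{tame} if it contains neither $01^{n-10}$ nor $10^{n-10}$; its first run may have any length.

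\begin{lemma}\label{l21}
Let $0<\lambda\le1/2$ and $\lambda q^{-M}>\eta$. A word containing neither $01^M$ nor $10^M$ is forced at every point of $[\lambda,D-\lambda]$. In particular, tame words are forced at every point of $[1/10,9/10]$.
\end{lemma}

\begin{proof}
Let $w_i=1$. This letter is followed by $j<M$ zeros, and then by a one or by the end of $w$. So $\pi_{w_{i+1}\ldots w_m}(y)\ge q^{-j}\min\set{1/q,\lambda}>\eta$. The case $w_i=0$ is symmetric.
\end{proof}

The two branches in \eqref{22} start at distance one. If they follow two words $u$ and $v$ of the same length $m$, then their difference becomes
\begin{equation*}
r(u,v):=q^m\bigl(1+\pi_u(0)-\pi_v(0)\bigr).
\end{equation*}
Indeed, for every $y$ and for any two letters $i,j$ we have
\begin{equation}\label{23}
\pi_v\bigl(y+r(u,v)\bigr)=\pi_u(y)+1\quad\text{and}\quad r(ui,vj)=q\,r(u,v)-(j-i).
\end{equation}

\begin{lemma}\label{l22}
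If $q$ is not a multinacci number, then there exist words $u_0$ and $v_0$ of length $n+12$, beginning with $0^n$ and $1^n$ respectively, such that
\begin{equation*}
\pi_{u_0}(J)\subset[0.52\eta,0.98\eta]\quad\text{and}\quad 0<|r(u_0,v_0)|\le0.51.
\end{equation*}
Each of them is tame and contains both letters.
\end{lemma}

\begin{proof}
Consider all words $u$ of length $n+12$ for which $\pi_u(J)$ meets $[0.53\eta,0.97\eta]$. As $|\pi_u(J)|<\eta/1000$, they satisfy the required inclusion. For each of them choose $v$ of the same length with $1+\pi_u(1/2)\in\pi_v(J)$. Then $1/2+r(u,v)\in J$, so that $|r(u,v)|\le0.51$. Since $\eta<q^{-n}$, the word $u$ begins with $0^n$ and $v$ begins with $1^n$; in particular they are tame. Neither is constant, because $0\notin\pi_u(J)$ and $D\notin\pi_v(J)$.

Suppose that $r(u,v)=0$ for all these pairs, i.e., $1=\sum e_iq^{-i}$ with $e_i:=v_i-u_i$. Two different words $(e_i)$ would give a nonzero polynomial of degree less than $12$, with coefficients in $\set{0,\pm1,\pm2}$, vanishing at $q$. There are finitely many such polynomials, so this is impossible for large $n$. Thus $(e_i)$ does not depend on $u$. Let $e_m$ be its last nonzero letter; then $u_m$ does not depend on $u$ either.

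Since $q$ is not a multinacci number, we have $e_1\ldots e_m\ne1^m$. Hence $m>n$ and
\begin{equation*}
\eta=\sum_{i=1}^m(1-e_i)q^{-i}+Dq^{-m}>2.9q^{-m}.
\end{equation*}
The intervals $\pi_{u_1\ldots u_m}(J)$ have length $Dq^{-m}$. Applying \eqref{21} to the words $u_1\ldots u_{m-1}$, with $j>n$, we see that distinct ones are disjoint. So they cannot cover an interval of length $0.44\eta>1.2q^{-m}$, a contradiction.
\end{proof}

In each base that is not a multinacci number we fix such a pair $(u_0,v_0)$, and we put $\rho:=r(u_0,v_0)$. We also fix a closed interval $Y_0$ of length $1/4$ such that $Y_0$ and $Y_0+\rho$ lie in $(1/10,9/10)$.

\begin{definition}
A \emph{$k$-splitting} consists of a closed interval $X$, real numbers $r_1,\ldots,r_k$ with $X+r_i\subset J$, and a nonconstant affine map $\varphi:X\to J$, such that
\begin{equation*}
N(\varphi(x))=N(x+r_1)+\cdots+N(x+r_k)\quad\text{for all}\quad x\in X.
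\end{equation*}
Its \emph{width} is the length $|X|$.
\end{definition}

The following result reduces both theorems to the construction of splittings that are not too narrow. Its proof adapts a method of Peres and Schlag \cite{PS}.

\begin{proposition}\label{p23}
If there is a $k$-splitting of width at least $1000kn2^{-n}$, then
\begin{equation*}
\dim_H\uu_q^{(k)}\ge1-400k(2-q)>0.
\end{equation*}
\end{proposition}

\begin{proof}
Put $\kappa:=12k2^{-n}$ and $\vartheta:=1-4\kappa$, and define $s$ by $q^{s-1}=\vartheta$. Since $|X|\le D$, we have $\vartheta^n\ge0.9$ and $s\ge1-100k2^{-n}\ge1-400k\eps>0$. It suffices to show that the set
\begin{equation*}
F:=\set{x\in X:x+r_i\in\uu_q\text{ for all }i}
\end{equation*}
is not covered by any family of open intervals $V$ with $\sum|V|^s<\zeta$, if $\zeta>0$ is small enough.

Let $\delta_t$ be the largest power of two not exceeding $2^{-n}q^{-t}$. Closed dyadic intervals of length $\delta_t$ will be called $t$-cells, and the intervals $\pi_w(S)-r_i$ with $|w|=t$ will be called $t$-holes. A $t$-hole meets at most two $t$-cells. We assign each $V$ to the largest $t$ for which $|V|\le\delta_t$. Then $|V|>\delta_t/2$, and $t\ge n$ if $\zeta$ is small.

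Set $E_{-1}:=X$. Let $E_t$ be the union of the $t$-cells in $E_{t-1}$ that meet no $t$-hole and no interval assigned to $t$, and let $m_t$ be its measure. The intersection of the compact sets $E_t$ lies in $F$ and misses every $V$. So we need only prove that $m_t>0$ for all $t$.

For $t<n$ the $t$-holes remove a measure of at most $2k2^t\delta_t\le\kappa$. Therefore $m_{n-1}\ge|X|-2\delta_0-n\kappa\ge0.9|X|$.

Let $t\ge n$, and let $I$ be one of the $(t-n)$-cells forming $E_{t-n}$. As $I$ misses all earlier holes, for each $i$ all expansions of all points of $I+r_i$ begin with one and the same word $w$ of length $t-n$. Thus $I+r_i=\pi_w(I')$ with $|I'|\le2^{-n}$. By \eqref{21} the numbers $\pi_{w'}(0)$, $|w'|=n$, are at least $0.6\cdot2^{-n}$ apart, so that at most two of the intervals $\pi_{w'}(S)$ meet $I'$. Consequently the $t$-holes remove at most $4k\delta_t\le\kappa|I|$ from $I$. The intervals assigned to $t$ remove at most $4\zeta\delta_t^{1-s}\le4\zeta\vartheta^t$ in total. Hence
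\begin{equation}\label{24}
m_t\ge m_{t-1}-\kappa m_{t-n}-4\zeta\vartheta^t .
\end{equation}

We deduce by induction that $m_t\ge\vartheta m_{t-1}$ for all $t\ge n$. Indeed, if this holds for all smaller indices, then $m_{t-1}\ge0.9\vartheta^nm_{t-n}\ge m_{t-n}/2$ and $m_{t-1}\ge0.9|X|\vartheta^t$. For $\zeta\le\kappa|X|/4$ the right side of \eqref{24} is then at least $(1-4\kappa)m_{t-1}$.
\end{proof}

\section{Proof of Theorem~\ref{t12}}\label{s3}

\begin{definition}
Let $q$ be different from the multinacci numbers. A pair $(u,v)$ of tame words of the same length is \emph{admissible} if $u$ begins with $u_0$ and $v$ begins with $v_0$. The base $q$ is \emph{fusing} if the infimum of $|r(u,v)|$ over all admissible pairs is zero.
\end{definition}

The value $r(u,v)=0$ is allowed here. Notice that the width in the next result does not depend on $k$.

\begin{proposition}\label{p31}
If $q$ is a multinacci number or a fusing base, then there is a $k$-splitting of width $1/4$ for every $k\ge2$.
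\end{proposition}

\begin{proof}
First let $1=q^{-1}+\cdots+q^{-m}$, so that $\eta=Dq^{-m}$. For $0<x<\eta$ we have $1+q^{-m}x=\pi_{1^{m-1}}((1+x)/q)$. By Lemma~\ref{l21} and \eqref{22},
\begin{equation*}
N(1+q^{-m}x)=N(x)+N(1+x),
\end{equation*}
while $N(q^{-m}x)=N(x)$. For $y\in[1/4,1/2]$ we have $N(q^{-m}y)=N(1+q^{-m}y)=N(y)$. It follows by induction that $N(1+q^{-km}y)=kN(y)$.

Now let $q$ be fusing. We prove the following statement by induction on $k$. There exist a closed interval $I\subset[0.52\eta,0.98\eta]$, affine maps $f_1,\ldots,f_k$ with a common slope, sending $I$ onto subintervals of $J$ of length $1/4$, and a number $\delta>0$, such that
\begin{equation}\label{31}
N(x+h)=N(f_1(x+h))\quad\text{and}\quad N(x+1)=\sum_{i=2}^kN(f_i(x))
\end{equation}
for all $x\in I$ and $|h|\le\delta$. By \eqref{22} this yields the required splitting, with $X=f_1(I)$.

For $k=2$ we take $I=\pi_{u_0}(Y_0)$, $f_1=\pi_{u_0}^{-1}$ and $f_2=f_1+\rho$, and we apply \eqref{23} and Lemma~\ref{l21}.

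Assume the statement for some $k$, with $\delta<\eta/100$. Choose an admissible pair $(u,v)$ such that $r:=r(u,v)$ satisfies $|r|<\min\set{\delta/2,|\rho|}$. As $|r|<|\rho|$, the words $u$ and $v$ differ somewhere after their prefixes $u_0$ and $v_0$. Deleting a common last letter divides $r$ by $q$, so we may assume that their last letters are different. Recall that $v$ contains both letters.

Suppose that $v=v'10^j$ and $u=u'1$, where $1\le j<n-10$. For $x\in I$ put
\begin{equation*}
x':=\pi_u(q^jx-r).
\end{equation*}
Then $x'+1=\pi_{v'}((1+x)/q)$ by \eqref{23}. Using Lemma~\ref{l21}, \eqref{22} and \eqref{31} we get
\begin{equation*}
N(x'+1)=N(x)+N(x+1)=\sum_{i=1}^kN(f_i(x)).
\end{equation*}
On the other hand, for $|h|\le\delta$ the point $y:=q^j(x+h)$ satisfies $\eta<y<1/10$; here we use that $x+h\ge0.51\eta$. So the last letter of $u$ is forced at $y$, and $u'$ is forced at $(1+y)/q$. Since $0^j$ is forced at $y$ as well,
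\begin{equation*}
N\bigl(\pi_u(q^j(x+h))\bigr)=N(y)=N(x+h)=N(f_1(x+h)).
\end{equation*}
The points $x'$ fill a closed interval in $\pi_{u_0}(J)$. Thus the statement holds for $k+1$, the new maps being $f_1(x-q^{-j}r),f_1(x),\ldots,f_k(x)$, considered as functions of $x'$.

If $v=v'01^j$ and $u=u'0$, then we put $x':=\pi_u(D-q^jx-r)$. Now $x'+1=\pi_{v'}((D-x)/q)$, and the same argument applies because $N(D-y)=N(y)$.
\end{proof}

In the next proof we add up many small differences of comparable size, a device going back to Drobot \cite{D}. To obtain them we average over widely separated block lengths. This step is modelled on the summation over scales in the recent work on exact overlaps \cite{KiK}, \cite{O}.

\begin{proposition}\label{p32}
If $q$ is not an algebraic integer, then it is fusing.
\end{proposition}

\begin{proof}
By a \emph{chain} we mean a sequence $z_0=\rho,z_1,\ldots$ in $[-0.95,0.95]$ such that $z_{t}=qz_{t-1}-e_{t}$ with $e_t\in\set{0,\pm1}$. A step with $e_t=1$ multiplies $D-z$ by $q$. Hence at most five consecutive $e_t$ are equal to $1$, and the same holds for $-1$.

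Extend $(u_0,v_0)$ by the letters $(0,1)$ when $e_t=1$, by $(1,0)$ when $e_t=-1$, and alternately by $(0,0)$ and $(1,1)$ when $e_t=0$. The appended words have runs of length at most $11$. By \eqref{23} every term of a chain is therefore equal to $r(u,v)$ for an admissible pair. Let $K$ be the closure of the set of all these terms. We assume that $0\notin K$, and we derive a contradiction in four steps.

\emph{Step 1: branching.} Call a chain \emph{narrow} if it stays in $[-0.9,0.9]$. Its last term $z$ has two narrow continuations, with consecutive values of $e_t$, if $0.1\le|qz|\le0.9$, and exactly one otherwise. A narrow chain leaves the region $|qz|>0.9$ after at most five steps. Since $0\notin K$, it passes from the region $|qz|<0.1$ to the region $0.1\le|qz|\le0.9$ in bounded time. So there is an integer $R$ such that, among any $R$ consecutive steps of a narrow chain, at least one offers two continuations.

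Choose a narrow chain at random, by tossing a fair coin at each such step. Given the chain up to time $t$, let $Z$ be the set of possible values of $z_{t+j}$. Different continuations lead to different values, for otherwise $q$ would be a root of a monic integer polynomial. Hence each element of $Z$ has conditional probability at most $2^{1-j/R}$.

\emph{Step 2: scales.} We say that a point $z$ of a finite set \emph{sees} the integer $h$ if $q^{-h-1}<|z-z'|\le q^{-h}$ for some $z'$ in the set. If every point sees at most $m$ integers, then the set has at most $8^m$ elements. This follows by induction: if we cut the convex hull of the set into eight equal parts, then within its own part each point no longer sees the integer given by the farthest point of the set.

We apply this to the set of those points of $Z$ which see at most $j/(4R)$ integers. Put $\beta:=1/(10R)$, and note that no point of $Z$ sees an integer below $-1$. For large $j$ we find that, with conditional probability at least $1/2$, the point $z_{t+j}$ sees at least $\beta j$ integers $h\ge\beta j$. All of them are below a bound $H(j)$, because the differences of the points of $Z$ belong to a finite set depending only on $q$ and $j$.

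Each such $h$ will be called a \emph{detour} on the block $(t,t+j]$, with \emph{date} $\tau:=t+j+h$. It comes with another narrow continuation on this block. If we use that continuation and keep all later digits $e_i$, then for $i\ge t+j$ the term $z_i$ changes by an amount whose modulus lies in $(q^{i-\tau-1},q^{i-\tau}]$.

\emph{Step 3: $K$ contains an interval.} Fix a large integer $P$, and let $h_0$ be the least integer with $Pq^{-h_0}\le1/20$. Choose $G\ge8P/\beta$ and large integers $j_1<\cdots<j_G$ such that
\begin{equation*}
\beta j_1>h_0\quad\text{and}\quad\beta j_{g+1}>j_g+H(j_g).
\end{equation*}
Let $T$ be a common multiple of the $j_g$ exceeding every $H(j_g)$. For each $g$ divide $(0,T]$ into blocks of length $j_g$. The expected total number of detours on these blocks is at least $G\beta T/2$, and their dates lie in $(0,2T]$. So some narrow chain has $2P$ detours with a common date $\tau$. We keep $P$ of them that move the chain in the same direction.

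Their blocks are distinct, because a block and a date determine $h$. A block of length $j_g$ carrying one of them lies in $(\tau-H(j_g)-j_g,\tau-\beta j_g]$. Thus the blocks are pairwise disjoint, and they end before $\tau-h_0$.

For $0\le i\le P$ perform the first $i$ detours. Up to time $\tau-h_0$, each term of the resulting sequence differs from a term of a narrow chain by at most $Pq^{-h_0}\le1/20$, so the sequence is a chain. The terms at time $\tau-h_0$ of these $P+1$ chains are monotone in $i$, with gaps in $(q^{-h_0-1},q^{-h_0}]$. They span an interval of length at least $1/80$. Letting $P\to\infty$, we conclude that $K$ contains an interval.

\emph{Step 4: conclusion.} If $z\in K$, $e\in\set{0,\pm1}$ and $|qz-e|<0.95$, then $qz-e\in K$. In particular $\pm1/q\notin K$. Let $I$ be an open interval of maximal length in $K$, and suppose that it lies to the right of $0$; the other case is symmetric. If $I\subset(1/q,0.95)$, then $qI-1\subset K$. Otherwise $qI\subset(0,1)$ and $1/q\notin qI$, so that $qI$ or $qI-1$ lies in $K$. In each case $K$ contains an interval longer than $I$, which is absurd.
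\end{proof}

\begin{proof}[Proof of Theorem~\ref{t12}]
If $c$ is small enough, then the inequality $\eps<c/(k\log k)$ implies that $n$ is large and that $1000kn2^{-n}\le1/4$. It remains to combine Propositions~\ref{p32}, \ref{p31} and \ref{p23}.
\end{proof}

\section{Proof of Theorem~\ref{t11}}\label{s4}

Fix $k\ge2$, and let $A$ be a large absolute constant divisible by $400$. We put
\begin{equation*}
\lambda:=6^{-k}/4,\qquad b:=3k+5,\qquad L_\mu:=A^{3k+1-\mu}\,b\quad(0\le\mu\le3k),
\end{equation*}
so that $Dq^{-b}\le\lambda/2$. Throughout this section we assume that $n\ge2L_0$, and that $q$ is neither a multinacci number nor a fusing base. Implied constants are absolute, $\nr{x}$ is the distance from $x$ to the nearest integer, and all congruences are modulo $1$.

We shall follow several expansions of the same number. One of them, the leader, will be the only one to branch; the others are its companions.

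\begin{definition}
A \emph{position} at time $t$ with $p<k$ \emph{companions} consists of words $d,d^1,\ldots,d^p$ of length $t$ and a closed interval $X$ of length at least $\lambda$. Writing
\begin{equation*}
r_i(j):=\sum_{h=1}^j(d_h-d^i_h)q^{j-h},
\end{equation*}
we require that $X$ and all intervals $X+r_i(t)$ lie in $[\lambda,D-\lambda]$. The position is \emph{good} if
\begin{itemize}
\item[(P1)] $N(\pi_d(x))=N(x)+\sum_{i=1}^pN(x+r_i(t))$ for all $x\in X$;
\item[(P2)] each $r_i(t)$ equals $r(u,v)$ for an admissible pair $(u,v)$ whose two last runs have length at most $n-10-b$.
\end{itemize}
\end{definition}

For $x\in X$ and $j\le t$, the \emph{location} of the leader at time $j$ is $x(j):=\pi_{d_{j+1}\ldots d_t}(x)$. That of the $i$th companion is $x(j)+r_i(j)$. All locations belong to $J$, and the choice of $x$ will not matter. We drop the index $i$ when a single companion is considered.

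Let $e_j$ be the $j$th digit of the companion minus that of the leader. Then $r(j)=2r(j-1)-\eps r(j-1)-e_j$, whence
\begin{equation}\label{41}
r(s)\equiv2^{s-j}r(j)-\eps\sum_{h=j}^{s-1}2^{s-1-h}r(h)\quad\text{for}\quad j\le s.
\end{equation}
The last term has modulus at most $2^{s-j-n}$. So the present value of $r$ nearly determines its residues for almost $n$ steps, whatever digits are chosen.

We say that a companion is \emph{visible} at time $s$ if $\nr{r(s)}\ge1/8$. By \eqref{41},
\begin{equation}\label{42}
\nr{r(s)}\le2^{-h}+2^{-n}\quad\text{if the companion is invisible on }[s,s+h].
\end{equation}
Furthermore, since both locations lie in $[0,1+\eta]$,
\begin{equation}\label{43}
|r(j)|=\nr{r(j)}\quad\text{if}\quad\min\set{x(j),D-x(j)}>\nr{r(j)}+\eta.
\end{equation}

For each position we fix a word $w_0$ of length $b$ such that $\pi_{w_0}(J)$ contains the midpoint of $X$. Then $\pi_{w_0}(J)\subset X$.

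\begin{lemma}\label{l41}
Let a position be given, together with a word $w$ beginning with $w_0$ and a closed interval $Y\subset[1/10,9/10]$ of length $1/4$.
\begin{itemize}
\item[\rm (i)] The words of the companions can be extended so as to obtain a position with leader $dw$ and with an interval $X'\subset Y$.
\item[\rm (ii)] If the given position is good and $|w|\le n/10$, then the new one is good.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We treat the companions in turn, shrinking $Y$ each time. Choose a word $w^i$ of length $|w|$ such that $\pi_{w^i}(J)$ contains the midpoint of $\pi_w(Y)+r_i(t)$. Then it contains one half of this interval, because $|Y|\le1/4$. Replace $Y$ by the middle third of the corresponding half of $Y$, and $d^i$ by $d^iw^i$. The length of $Y$ never falls below $\lambda$, and the new locations of the companion are at distance at least $\lambda$ from $0$ and $D$.

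(ii) All appended words are forced by Lemma~\ref{l21}, which gives (P1). For (P2) we append $w$ and $w^i$ to the $i$th pair and use \eqref{23}. The first runs of $w$ and $w^i$ have length less than $b$, since the old locations lie in $[\lambda,D-\lambda]$. So the new pair is admissible, and its last runs have length at most $n/10$.
\end{proof}

An extension as in (ii), with $Y=[1/4,1/2]$, is called a \emph{move}. A sequence of moves is a \emph{continuation} of the position. No branching occurs during a move. In order to branch, the leader has to follow a run of about $n$ digits, and any companion that stays close to it will branch too. The following notion serves to exclude this.

\begin{definition}
A \emph{marking of order $\mu$} of a position at time $t$ consists of $\mu$ integers in $[t+L_\mu,t+n-L_\mu]$, called \emph{marks}, at mutual distances at least $L_\mu$. Each mark $s$ has an \emph{owner}, a companion satisfying $\nr{2^{s-t}r(t)}\ge1/7$. No companion may own more than three marks.
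\end{definition}

By \eqref{41} the owner of $s$ is visible at time $s$, however the position is extended.

\begin{lemma}\label{l42}
If a good position with $p\le k-2$ companions has a marking of order $3p$, then there is a good position with $p+1$ companions.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l41}(i) with $w=w_01u_0$ and $Y=Y_0$, and add a new companion with the word $dw_00v_0$. It satisfies (P2) with the pair $(u_0,v_0)$. By Lemma~\ref{l21}, \eqref{22} and \eqref{23} we have
\begin{equation*}
N(\pi_w(x))=N(x)+N(x+\rho),\quad x\in Y_0.
\end{equation*}

Consider an old companion, with appended word $w^i$ and marks $s_1<s_2<s_3$, and put $L:=L_{3p}$. At these times the location of the leader is at most $Dq^{-L}$, so that of the companion lies in $[1/9,8/9]$. Hence the block of four digits of $w^i$ that follows each mark contains both letters. No run can contain the first or the third of these blocks, so all runs of $w^i$ have length at most $n-L$. By Lemma~\ref{l21} the word $w^i$ is forced, and (P1) follows.

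To check (P2), choose a zero of $w^i$ in the second block. The word $w$ has a zero in the same place. We change both into ones, which does not affect the differences of the digits. The long run of $w$ is now cut in two, while the first and the third block of $w^i$ are intact. So both modified words have all their runs of length at most $n-L$. We append them to the $i$th pair, as in Lemma~\ref{l41}(ii).
\end{proof}

It remains to produce markings. Our tool is the following: the words $01\ldots1$ and $10\ldots0$ have nearly the same value, but the choice between them is felt $n$ steps later.

\begin{lemma}\label{l43}
Let $\ell$ be a multiple of $4$ with $Ab/100\le\ell\le n/200$. Consider two moves from a position at time $t$, with the words $w01^{2\ell}$ and $w10^{2\ell}$, where $|w|\le2\ell$. We give them the signs $+$ and $-$, we put $a:=t+|w|+1$, and we continue both in any way. Suppose that a companion is visible at a time $s\in[a,a+3\ell/2]$ in one of the two moves.
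\begin{itemize}
\item[\rm (i)] The companion has the same digits up to time $s$ in both moves.
\item[\rm (ii)] If $s\ge a+\ell/4$, then
\begin{equation*}
r^+(j)-r^-(j)\equiv\eta2^{j-a}+O\bigl(2^{j-a-n-\ell/4}\bigr)\quad\text{for}\quad j\ge a+\ell/4.
\end{equation*}
\item[\rm (iii)] In one of the two continuations the companion is visible at a time in $[a+n-1,a+n+1]$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The two locations of the leader at time $t$ differ by at most $q^{t-a}(\eta+2Dq^{-2\ell})$, and so do those of the companion. At time $s$ the leader is within $O(2^{-\ell/2})$ of $0$ or $D$. So in the move in which the companion is visible, its location at time $s$ lies in $[1/9,8/9]$. Let $v$ be its word on $(t,s]$ in that move. Its location at time $t$ in the other move is then $\pi_v(y)$ for some $y\in[1/10,9/10]$, and $v$ is forced at $y$.

(ii) For $T:=a+\ell/4$ part (i) gives
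\begin{equation*}
r^+(T)-r^-(T)=-q^{T-a}+\sum_{h=a+1}^Tq^{T-h}=\eta q^{T-a}-D\equiv\eta(q^{T-a}-1).
\end{equation*}
Now apply \eqref{41} from time $T$ on.

(iii) We have $r^-(j)=r^+(j)$ for $j<a$, and $r^-(a)-r^+(a)=1$. For $a\le j\le a+\ell$ the difference $r^-(j)-r^+(j)$ is within $O(2^{-\ell})$ of an integer $\kappa_j$, by \eqref{41}. The leader is near $D$ in the first move and near $0$ in the second, so $\kappa_j\in\set{0,1,2}$. Using \eqref{41} again, we get
\begin{equation*}
r^+(a+n-1)-r^-(a+n-1)\equiv\eps2^{n-1}\sum_{j=a}^{a+\ell}\kappa_j2^{a-1-j}+O(2^{-\ell}).
\end{equation*}
The sum lies in $[1/2,3/2]$ and $\eps2^{n-1}\in[0.16,1/3]$. So the right side is at distance at least $0.07$ from the integers. In one of the continuations we have $\nr{r(a+n-1)}\ge0.035$, and the companion is visible after at most two more steps.
\end{proof}

\begin{proposition}\label{p44}
Every good position with $p$ companions has a continuation ending in a position with a marking of order $3p$.
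\end{proposition}

\begin{proof}
Among all positions that can be reached by moves, choose one, at time $t_0$ say, that has a marking of the largest possible order $\mu\ge0$. Assume that $\mu<3p$. We fix a companion owning fewer than three marks, and we call it the \emph{spare} companion. Put
\begin{equation*}
\ell:=L_\mu/100\quad\text{and}\quad B:=2L_{\mu+1}=200\ell/A.
\end{equation*}
Thus $b\le B$, $n\ge200\ell$, and $B/\ell$ is as small as we wish. We use the maximality of $\mu$ in the following form.

\begin{itemize}
\item[($*$)] Let a position at time $t$ be reached by moves. No continuation of it has $\mu+1$ times in $[t+B,t+n-B]$, at mutual distances at least $B$, to which one can assign companions visible at these times, using each companion at most three times.
\end{itemize}
Indeed, by \eqref{41} these times would form a marking of order $\mu+1$, after replacing $s$ by $s+1$ whenever $\nr{2^{s-t}r(t)}<1/7$.

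We are going to renew the $\mu$ marks forever. Then ($*$) will determine the digits of the spare companion so precisely that $q$ has to be a multinacci number.

\emph{Step 1: regular continuations.} With each of the given marks $s_0$ we associate a \emph{line}, consisting of the times
\begin{equation*}
a_g:=s_0-\ell+g(n-\ell)+\omega_g\quad\text{and}\quad s_{g+1}:=a_g+n,\qquad g=0,1,\ldots,
\end{equation*}
where the numbers $\omega_g\in\set{0,1}$ are chosen freely for each line. We have $|s_g-a_g-\ell|\le1$. All the $s_g$ will be called marks, and the owner of $s_0$ will be called the owner of the line. Marks of different lines are at least $98\ell$ apart.

An \emph{action at $a$} is one of the two moves of Lemma~\ref{l43} with $w=w_0$; it lasts from time $a-b-1$ to time $a+2\ell$. An \emph{idle move} is any move of length between $b+1$ and $2b+1$. A \emph{regular continuation} performs actions at all times $a_g$ of all lines, and idle moves in between. We choose the sign of the action at $a_g$ so that the owner of the line is visible at $s_{g+1}$ in every continuation. This is possible by induction on $g$. The owner is visible at $s_g$, so by Lemma~\ref{l43}(ii) its two values of $r(a_g+n)$ differ by $\alpha+O(2^{-\ell/4})$ modulo $1$. One of them satisfies $\nr{r(a_g+n)}\ge1/7$, and later moves change it by $O(2^{-2\ell})$ only.

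During idle moves, and during the first $b$ steps of an action, the leader stays at distance at least $2^{-4b}$ from $0$ and $D$. During the rest of an action this distance is at least $2^{-3\ell}$. These bounds will be used whenever we apply \eqref{43}.

\emph{Step 2: two consequences of} ($*$).
\begin{itemize}
\item[(a)] In a regular continuation the spare companion is invisible at each time $s\ge t_0+B$ whose distance from all marks is at least $B$.
\item[(b)] Let $a=a_g$ belong to some line. Consider any continuation that is regular up to time $a-b-1$ and has a position at some time in $[a+2\ell,a+4\ell]$. Then the interval $[a+n-2\ell,a+n+3\ell/2]$ does not contain two times, at least $B$ apart, such that the owner of the line is visible at one and the spare companion at the other.
\end{itemize}
In (b) the owner may be the spare companion itself. To prove (a), take a position at a time $t\in[s-B-3\ell,s-B]$. The interval $[t+B,t+n-B]$ contains $s$ and a mark of each line, and we apply ($*$). To prove (b), note that each of the other $\mu-1$ lines has a mark in $[a+90\ell,a+n-90\ell]$ at which its owner is visible in every continuation, and apply ($*$) to the position in question.

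\emph{Step 3: the type of a line.} Fix a regular continuation and a line. We claim that there is a number $\theta\in\set{0,\pm1}$, the \emph{type} of the line, such that the spare companion satisfies
\begin{equation}\label{44}
r(j)\equiv\theta\eta2^{j-a_g}+O\bigl(2^{j-a_g-n-\ell/4}\bigr),\quad a_g+n-2\ell\le j\le a_g+n+\ell/4,
\end{equation}
for every $g\ge1$. Moreover, if $\theta\ne0$, then the owner also satisfies \eqref{44}, and $\theta$ is the sign of the action at $a_g$.

We first prove this for a fixed $g\ge1$, with $\theta$ depending on $g$. Write $a=a_g$, $s=s_g$, $t=a-b-1$ and $T=a+\ell/4$. Say that the mark $s$ is \emph{shared} if the spare companion is visible at a time within $B$ of $s$. In that case, by \eqref{41}, it is visible within $B+1$ of $s$ in every continuation of the position at time $t$.

Let $r$ refer to the spare companion or, if $s$ is shared, to either the spare companion or the owner. This companion is invisible on $[t,s-2B]$, by (a), or by (b) applied to $a_{g-1}$. By \eqref{41} and \eqref{42} we have $\nr{r(j)}\le2^{-\ell/2}$ for $t\le j\le T$ in every continuation of the position at time $t$. We assert that in all these continuations
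\begin{equation}\label{45}
r(T)=q^{T-t}r(t)\quad\Longrightarrow\quad\text{\eqref{44} holds for this companion with }\theta=0.
\end{equation}

To see this, make idle moves from time $t$ on, followed by an action at $a+\ell/2$. Then $r(T)=q^{T-t}r(t)$ by \eqref{43}. As in Step 1, we can choose the sign so that the other one of the two companions (the same one, if they coincide) is visible at time $a+n+\ell/2$. By (b) our companion is invisible on $[a+n-2\ell,a+n+\ell/2-B]$, and \eqref{42} gives \eqref{44} with $\theta=0$. By \eqref{41} this estimate carries over to every continuation with the same value of $r(T)$. This proves \eqref{45}.

If $s$ is not shared, then by (a) the spare companion is invisible on $[t,s+50\ell]$. By \eqref{42} and \eqref{43} the hypothesis of \eqref{45} holds, and we take $\theta=0$.

Let $s$ be shared, and consider either of the two companions. Since it is visible near $s$, we have $r(t)\ne0$; suppose that $r(t)>0$. In the action of sign $-$ it has the same digits as the leader on $(t,T]$. Before time $a$ this follows from \eqref{43}. For $a\le j\le T$ it follows by induction: we have $\eta<x(j)+q^{j-t}r(t)<1$, so the location $x(j)+q^{j-t}r(t)-e_j$ belongs to $J$ only if $e_j=0$. Thus \eqref{45} applies to the action of sign $-$. By Lemma~\ref{l43}(ii), the action of sign $+$ gives \eqref{44} with $\theta=1$. If $r(t)<0$, then by symmetry the sign $+$ gives $\theta=0$ and the sign $-$ gives $\theta=-1$.

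The owner has to be visible at $a+n$, so the action actually performed has the sign of its value $r(t)$. We let $\theta$ be this sign if the spare companion has the same sign, and $\theta=0$ otherwise.

Finally, $\theta$ does not depend on $g$. If $\theta=0$, then \eqref{44} shows that $s_{g+1}$ is not shared. If $\theta\ne0$, then \eqref{44} shows that $s_{g+1}$ is shared, and together with \eqref{43} it shows that $r(a_{g+1}-b-1)$ has the sign $\theta$ for both companions. Note that the type is known as soon as the action at $a_1$ is completed.

\emph{Step 4: if some line has nonzero type, then $\alpha=1/2+O(2^{-\ell/4})$.} By symmetry we may assume that $\theta=1$. Take $g=2$, and keep the notation $a,s,t,T$. Suppose that the spare companion is visible at a time in $[s+2,s+B]$. We replace the action at $a$ by the two moves of Lemma~\ref{l43} with
\begin{equation*}
w=w_001^{s+1-a}.
\end{equation*}
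These moves first differ at time $s+2$. By \eqref{41} the spare companion is visible in them at a time in $[s+2,s+B+1]$. By Lemma~\ref{l43}(iii), after one of them it is visible at a time in $[s+n+1,s+n+3]$.

In both moves the leader is near $1/2$ at time $s+1$. Up to factors $1+O(2^{-\ell/4})$, its distance from $D$ at time $a$ is therefore $2^{a-s}/4$, while the owner has $q^{a-t}r(t)=\alpha2^{a-s}$ by \eqref{44}. As $\alpha\ge1/3$, the owner must take the digit $1$ at time $a$. Its location is then $O(2^{-\ell})$, so it takes zeros up to time $T$. The same is true in the regular continuation. Hence its value $r(T)$ is unchanged, and by \eqref{41} and \eqref{44} it is still visible at time $a+n$. This contradicts (b).

In view of (a), the spare companion is thus invisible on $[s+2,s+50\ell]$. By \eqref{42} and \eqref{44} we obtain $\nr{4\alpha}=O(2^{-\ell/4})$. Since $4/3\le4\alpha<8/3$, the assertion follows.

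\emph{Step 5: conclusion.} From now on $r$ and $e_j$ refer to the spare companion. Let $t_1$ be the time at which the last of the actions with $g=1$ ends. If $\mu=0$, let $t_1\ge t_0+B$ be the time of any position. We claim that for $j>t_1$,
\begin{equation}\label{46}
e_j=\begin{cases}
\theta&\text{if $j=a_g$ in a line of type $\theta\ne0$,}\\
-\theta&\text{if $a_g<j\le s_g+1$ in a line of type $\theta\ne0$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

By (a), \eqref{44} and Step 4, after time $t_1$ the spare companion can be visible only on the intervals $[s_g-B,s_g]$ of the lines of nonzero type. Let $j\ge t_1$ lie outside the intervals $[a_g,s_g]$ of these lines. If $j$ belongs to an idle move or to the first $b$ steps of an action, then $\nr{r(j)}\le2^{-\ell/2}$ by \eqref{42}. Otherwise $\nr{r(j)}\le2^{-40\ell}$. In both cases $|r(j)|=\nr{r(j)}$ by \eqref{43}. This gives the third case of \eqref{46}.

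Now let $\theta=1$, say, and $g\ge2$. As in Step 4, the companion takes the digit $1$ at time $a_g$, where the leader takes $0$. It arrives at a location close to $2^{a_g-s_g-1}$, in the sense of ratios. It then takes zeros up to time $s_g$, while the leader takes ones. So $r(s_g)$ is close to $-1/2$. As $r(s_g+1)$ is close to $0$, we also have $e_{s_g+1}=-1$. This proves \eqref{46}.

The sequence $r(j)$ is bounded, so $q^{-t_1}r(t_1)=\sum_{j>t_1}e_jq^{-j}$. The action at $a_g$ contributes $\theta(Dq^{-s_g-1}-\eta q^{-a_g})$ to this sum. Since $s_{g+1}=a_g+n$, we arrive at the exact identity
\begin{equation}\label{47}
q^{-t_1}r(t_1)=\sum_{\text{lines}}\theta\Bigl(Dq^{-s_2-1}+\bigl(Dq^{-n-1}-\eta\bigr)\sum_{g\ge2}q^{-a_g}\Bigr).
\end{equation}

The position at time $t_1$ is good and $q$ is not fusing, so $r(t_1)\ne0$ by (P2). Hence some line has nonzero type. Change $\omega_2$ for this line only, and keep all moves up to time $t_1$. This affects neither $r(t_1)$, nor the types, nor the marks $s_2$, but it changes exactly one of the inner sums in \eqref{47}. Therefore $\eta=Dq^{-n-1}$, i.e.,
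\begin{equation*}
1=q^{-1}+\cdots+q^{-n-1}.
\end{equation*}
This contradicts our assumption that $q$ is not a multinacci number.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t11}]
If $C$ is large enough, then the inequality $\eps<2^{-C^k}$ implies that $n\ge2L_0$ and $1000kn2^{-n}\le\lambda$. By Proposition~\ref{p23} it suffices to find a $k$-splitting of width at least $\lambda$. If $q$ is a multinacci number or a fusing base, then Proposition~\ref{p31} provides one.

Otherwise we start from the good position at time $0$ with $X=[1/4,1/2]$ and no companions. We apply Proposition~\ref{p44} and Lemma~\ref{l42} alternately, recalling that moves preserve goodness. After $k-1$ rounds we have a good position with $k-1$ companions. By (P1) it gives the required splitting, with $\varphi=\pi_d$.
\end{proof}

\begin{remark}
Propositions~\ref{p23} and \ref{p31} show that the range of Theorem~\ref{t12} is valid for all multinacci numbers and all fusing bases, algebraic or not. We know of no other bases close to $2$. If there are none, then $\bb_k$ contains the whole interval $(2-c/(k\log k),2)$ for a suitable $c>0$.
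\end{remark}

\begin{thebibliography}{DVK}

\bibitem{BB} S. Baker, G. Bender,
\emph{On finitely many base $q$ expansions},
arXiv:2501.09582, 2025.

\bibitem{BS} S. Baker, N. Sidorov,
\emph{Expansions in non-integer bases: lower order revisited},
Integers {\bf 14} (2014), Paper No. A57.

\bibitem{DVK} M. de Vries, V. Komornik,
\emph{A two-dimensional univoque set},
Fund. Math. {\bf 212} (2011), no. 2, 175--189.

\bibitem{D} V. Drobot,
\emph{On sums of powers of a number},
Amer. Math. Monthly {\bf 80} (1973), 42--44.

\bibitem{EJ} P. Erd\H{o}s, I. Jo\'o,
\emph{On the number of expansions $1=\sum q^{-n_i}$},
Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math. {\bf 35} (1992), 129--132.

\bibitem{EJK} P. Erd\H{o}s, I. Jo\'o, V. Komornik,
\emph{Characterization of the unique expansions $1=\sum_{i=1}^{\infty}q^{-n_i}$ and related problems},
Bull. Soc. Math. France {\bf 118} (1990), no. 3, 377--390.

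\bibitem{KiK} S. Kittle, C. Kogler,
\emph{The exact overlaps conjecture for self-similar measures on the real line},
arXiv:2610.10511, 2026.

\bibitem{KK} V. Komornik, D. Kong,
\emph{Bases in which some numbers have exactly two expansions},
J. Number Theory {\bf 195} (2019), 226--268.

\bibitem{O} OpenAI,
\emph{The entropy-rate dimension formula for self-similar measures on the line},
preprint, github.com/openai/math, September 2026.

\bibitem{PS} Y. Peres, W. Schlag,
\emph{Two Erd\H{o}s problems on lacunary sequences: chromatic number and Diophantine approximation},
Bull. Lond. Math. Soc. {\bf 42} (2010), no. 2, 295--300.

\bibitem{Si1} N. Sidorov,
\emph{Almost every number has a continuum of $\beta$-expansions},
Amer. Math. Monthly {\bf 110} (2003), no. 9, 838--842.

\bibitem{Si2} N. Sidorov,
\emph{Expansions in non-integer bases: lower, middle and top orders},
J. Number Theory {\bf 129} (2009), no. 4, 741--754.

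\end{thebibliography}
\end{document}
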